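\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{flushleft}
{\Large\bf Darboux polynomials and the integrating factors they determine: A sharp bound and closed formulas for nonlinear ordinary differential equations of any order}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when Darboux polynomials yield the null forms and integrating factors of the extended Prelle-Singer procedure for an ordinary differential equation of any order $n$, and we obtain these quantities without an ansatz. Given $k$ functions with nonzero Wronskian, the $k$-tuples of integrating factors that satisfy the linear relation with these coefficients form a space of dimension at most $\binom{n+k-1}{n}-k$. The bound is attained for all $n$ and $k$. The space is the solution space of a linear system which is computed by differentiation and linear algebra alone. We then treat three cases in which ratios of integrating factors are prescribed. In the first, we show that $n-1$ independent ratios give complete integration by quadratures, whereas $n-2$ need not. In the second, we express the null forms of a third-order equation in closed form through a single cofactor, outside one explicit degenerate branch. In the third, we prove that one nontrivial ratio forces a Liouvillian first integral of a third-order equation unless the equation is contact equivalent to the Schwarzian equation. Three examples illustrate the formulas and show that the exceptions occur.
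\end{abstract}

\section{Introduction}

The integration of a nonlinear ordinary differential equation (ODE) usually begins with a search for an auxiliary quantity. Among the methods of this kind are (i) the Darboux method \cite{PS,Pereira}, (ii) the extended Prelle-Singer (PS) procedure \cite{DDMS,CSL}, (iii) the method of adjoint symmetries \cite{AB} and (iv) the method of $\lambda$-symmetries \cite{MRR}. Their common limitation is that a determining equation must be solved first, and this is normally done by guessing the form of a solution. Systematic procedures exist for restricted forms, such as integrating factors of second-order equations that depend on two variables \cite{CR} or rational null forms of such equations \cite{DM}. The theorem of Singer \cite{Singer} and its recent extensions \cite{ACPW,KSS} describe what a Liouvillian first integral must look like, but they are existence statements.

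Another line of work converts the output of one method into that of another. Such interconnections have been given for second-order, third-order and $n$th-order equations \cite{M2,M3,Mn}. For second-order equations, two generalized $\lambda$-symmetries have been used to obtain two integrals by quadratures \cite{MRR}. The inverse problem, that of finding the equations with prescribed integrating factors, is treated in \cite{PB}.

The closest work is that of Mohanasubha and Senthilvelan \cite{MS}. For third-order equations they proposed to regard a known Darboux polynomial (DP) $l$ as the ratio of two unknown integrating factors, $R_2=lR_1$, and to recover the PS quantities from its cofactor. Their procedure needs a particular solution of an auxiliary nonlinear differential equation, and then a solution of the determining equation for $R_1$. It becomes algebraic only when one full set of PS quantities is already known. It also gives no criterion for a DP to be such a ratio.

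In this paper we solve that problem in every order $n$, and for the more general relation $l_0R_0+\dots+l_{k-1}R_{k-1}=0$. We prove that its solutions form a space of dimension at most $\binom{n+k-1}{n}-k$, that this bound is sharp, and that the space is described by a linear system found in finitely many algebraic steps (Theorem \ref{T1}). In particular, the existence of a solution is decided without integrating anything. We apply this in three cases. The first concerns several prescribed ratios in any order (Theorem \ref{T2}). The second concerns one DP of a third-order equation, where a closed formula replaces the auxiliary equation of \cite{MS} (Theorem \ref{T3}). The third identifies the only situation in order three in which a ratio produces no Liouvillian integral (Theorem \ref{T4}).

The tools are classical. Prolonging an overdetermined linear system and counting its symbols is the standard way of bounding the number of Killing tensors, and Kruglikov \cite{Kr} has applied it to DPs of geodesic flows. The form of our bound is in the spirit of the bound for abelian relations of webs \cite{CG}. Theorem \ref{T4} uses a normalization from Cartan's equivalence method \cite{Olver}. We have not found the system studied here, its bound, or the resulting formulas in the literature.

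The article is arranged as follows. Section 2 recalls the two methods. Section 3 treats a general linear relation among integrating factors. Section 4 deals with the three cases, Section 5 contains the examples, and Section 6 concludes.

\section{Analytical methods for $n$th-order ODEs}

We consider
\begin{equation}\label{ode}
x^{(n)}=\phi(t,x_0,\dots,x_{n-1}),\qquad x_j=x^{(j)},\quad n\ge2,
\end{equation}
and write $\partial_j=\partial/\partial x_j$, $\partial=\partial_{n-1}$ and $\phi_j=\partial_j\phi$. The total derivative is $D=\partial_t+\sum_{j<n-1}x_{j+1}\partial_j+\phi\,\partial$. With $\partial_{-1}=0$ it satisfies
\begin{equation}\label{comm}
[\partial_j,D]=\partial_{j-1}+\phi_j\partial .
\end{equation}

Let $F$ be a field of meromorphic functions on a domain of $\C^{n+1}$, closed under partial differentiation, which contains the rational functions, $\phi$ and the given functions $l_i$. The main instance is the field of rational functions. A quantity is \emph{computed algebraically} if it is found by finitely many field operations, differentiations and zero tests in $F$. A \emph{quadrature} is the integration of a closed 1-form. A function is \emph{Liouvillian} if it is obtained from $F$ by finitely many quadratures, exponentials of quadratures and algebraic extensions. We work with holomorphic germs at a general point, where the finitely many elements of $F$ that occur are holomorphic and those we divide by do not vanish.

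\subsection{Darboux method}

A DP is a solution of $Dl=hl$, and $h$ is its cofactor. In \cite{MS} both $l$ and $h$ may be rational, so that every nonzero rational function qualifies when $\phi$ is rational. We therefore allow any $l\in F$. This covers polynomial DPs, products of their powers, and exponential factors.

For $l_0,\dots,l_{k-1}\in F$ put $\Wr(l_0,\dots,l_{k-1})=\det(D^jl_i)$. Suppose the $l_i$ are linearly independent over $\C$. If $\Wr=0$, they are linearly dependent over the first integrals in $F$, and the coefficients of the dependence give a nonconstant first integral at once. This is the extactic criterion \cite{Pereira}. We shall study the remaining case, $\Wr\neq0$.

\subsection{Extended PS procedure}

Let $\theta_j=dx_j-x_{j+1}dt$ for $j<n-1$ and $\theta_{n-1}=dx_{n-1}-\phi\,dt$, so that $df=Df\,dt+\sum_j\partial_jf\,\theta_j$. Define operators $B_j$, $L$ and a 1-form $\omega(R)$ by
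\begin{equation}\label{B}
B_{n-1}R=R,\qquad B_{j-1}R=-D(B_jR)-\phi_jR,\qquad L=B_{-1},\qquad \omega(R)=\sum_{j=0}^{n-1}(B_jR)\,\theta_j .
\end{equation}
The operator $L=(-1)^n(D^n+\phi_{n-1}D^{n-1}+\cdots)$ is the adjoint of the linearization of \eqref{ode}. Differentiating $\omega(R)$ along $D$ gives
\begin{equation}\label{lie}
\iota_D\,d\omega(R)=-(LR)\,\theta_0 .
\end{equation}
If $DI=0$, then \eqref{comm} gives
\begin{equation}\label{Dgrad}
D(\partial_jI)=-\partial_{j-1}I-\phi_j\,\partial I .
\end{equation}
Hence $R=\partial I$ satisfies $dI=\omega(R)$ and $LR=0$. Conversely, if $\omega(R)$ is closed, a primitive of it is a first integral with $\partial I=R$. Such an $R$ is an \emph{integrating factor}, and we count $R=0$ among them. (The convention $R=-\partial I$ of \cite{MS} changes nothing below.)

The \emph{null forms} are $S_j=B_jR/R$. They are determined by $\eta=DR/R$ through
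\begin{equation}\label{S}
S_{n-1}=1,\qquad S_{j-1}=-DS_j-\eta S_j-\phi_j .
\end{equation}
For $n=3$ one writes $P=S_0$ and $Q=S_1$. Then $LR=0$ is equivalent to the determining equations
\begin{equation}\label{det}
DP=-\phi_0+P\phi_2+PQ,\qquad DQ=-\phi_1+Q\phi_2-P+Q^2,\qquad DR=-R(Q+\phi_2).
\end{equation}

Since $B_j$ has order $n-1-j$ and leading coefficient $\pm1$, the covector $\omega(R)$ at a point and the values of $R,DR,\dots,D^{n-1}R$ there determine each other linearly. As $L$ has order $n$, we obtain the following fact.

\begin{itemize}
\item[$(*)$] First integrals have independent differentials at a point if and only if their integrating factors are linearly independent along the trajectory through that point.
\end{itemize}

\section{Extracting integrating factors from a known linear relation}

Fix $k\ge2$ and $l_0,\dots,l_{k-1}\in F$ with $\Wr\ne0$. Let $\cR$ be the vector space of $k$-tuples of integrating factors with
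\begin{equation}\label{rel}
l_0R_0+l_1R_1+\dots+l_{k-1}R_{k-1}=0 .
\end{equation}
Equivalently, $\cR$ consists of the tuples of first integrals with $\sum l_i\,\partial I_i=0$, taken modulo constants. The relation of \cite{MS} is the case $k=2$.

\subsection{An algebraic count}

\begin{lemma}\label{L1}
Let $m,j\ge1$. Let $h_i=s^i+O(s^{i+1})$ for $0\le i<k$ and $v_a=s^a+O(s^{a+1})$ for $0\le a<m$ be power series. The tuples $(T_0,\dots,T_{k-1})$ of homogeneous polynomials of degree $j$ in $w_0,\dots,w_{m-1}$ that satisfy
\begin{equation}\label{symb}
\sum_{i,a}h_i(s)\,v_a(s)\,\frac{\partial T_i}{\partial w_a}\equiv0\pmod{s^{m+k-1}}
\end{equation}
form a space of dimension at most $N_j=\max(k-j,0)\binom{m+j-2}{j}$. Equality holds when $h_i=s^i$ and $v_a=s^a$.
\end{lemma}

\begin{proof}
Take first the model case $h_i=s^i$, $v_a=s^a$. The left side of \eqref{symb} then has degree at most $m+k-2$ in $s$. So \eqref{symb} says that $\widehat T=\sum s^iT_i$ is annihilated by $\sum s^a\,\partial/\partial w_a$.

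Put $u_a=w_a-sw_{a-1}$ for $1\le a<m$. In the polynomial coordinates $s,w_0,u_1,\dots,u_{m-1}$ this vector field is $\partial/\partial w_0$. Hence $\widehat T=\sum_e s^ef_e(u)$, with each $f_e$ homogeneous of degree $j$. If $e$ is the largest index with $f_e\neq0$, then $\widehat T$ has degree $e+j$ in $s$, with leading coefficient $f_e(-w_0,\dots,-w_{m-2})$. This degree must be at most $k-1$. The monomials $s^eu^\beta$ with $|\beta|=j$ and $e+j\le k-1$ therefore form a basis, and there are $N_j$ of them.

In the general case, give the monomial $w^\beta$ in $T_i$ the weight $i+\sum a\beta_a$. On the left side of \eqref{symb}, give $s^qw^\gamma$ the weight $q+\sum a\gamma_a$. The model operator preserves weights, and the higher terms of $h_i$ and $v_a$ raise them. Thus the part of lowest weight of any solution solves the model equation. The lowest-weight parts of the elements of a vector space span a space of the same dimension, which proves the bound.
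\end{proof}

The sum of the $N_j$ counts the monomials of degree at most $k-1$ in the $m$ variables $s,u_1,\dots,u_{m-1}$, other than the $k$ powers of $s$. Thus
\begin{equation}\label{sum}
\sum_{j\ge1}N_j=\binom{m+k-1}{m}-k .
\end{equation}

\subsection{The dimension of the space of solutions}

Take a nonzero finite-dimensional subspace of $\cR$. Let $m\le n$ be the number of functionally independent first integrals among the components $I_i$ of its elements. Near a general point $z_0=(t_0,\dots)$ all these components are functions of $m$ independent first integrals $w_0,\dots,w_{m-1}$, which we take to vanish at $z_0$. By $(*)$ the Wronskian of the functions $\partial w_a$ is not identically zero. We may assume that neither it nor $\Wr$ vanishes at $z_0$.

Put $s=t-t_0$. Let $h_i(s)$ and $v_a(s)$ be the restrictions of $l_i$ and $\partial w_a$ to the trajectory through $z_0$. After constant linear changes of the $w_a$ and the $l_i$, with the dual change of the $I_i$, these series have the form required in Lemma \ref{L1}. Relation \eqref{rel} reads
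\[
\sum_{i,a}l_i\,(\partial w_a)\,\frac{\partial I_i}{\partial w_a}=0 .
\]
Normalize $I_i(z_0)=0$, and let $T$ be the lowest nonzero homogeneous term, of degree $j$, of the Taylor series of $(I_i)$ in $w$. Use $s$ and $n$ first integrals vanishing at $z_0$, among them the $w_a$, as coordinates. The terms of degree $j-1$ in the first integrals show that $T$ satisfies \eqref{symb}. Filtering the subspace by $j$, we find that its dimension is at most \eqref{sum}. This number is nondecreasing in $m$, and $m\le n$. So $\cR$ is finite-dimensional, and the estimate applies to $\cR$ itself.

For the equation $x^{(n)}=0$, the functions $w_a=\sum_j(B_jt^a)\,x_j$, $0\le a<n$, are independent first integrals with $\partial w_a=t^a$. If $l_i=t^i$, each solution $T$ of the model equation with $m=n$ gives an element $I_i=T_i(w)$ of $\cR$. The bound is therefore attained.

\subsection{The linear system for the integrating factors}\label{sys}

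Apply $D$ repeatedly to $\sum l_i\partial I_i=0$ and use \eqref{Dgrad}. This gives equations
\begin{equation}\label{Eq}
\sum_{i,a}C^q_{ia}\,\partial_aI_i=0,\qquad C^q_{ia}\in F,\quad 0\le q\le n+k-2 .
\end{equation}
At a general point $z_0$, choose $n$ first integrals $w_a$ that restrict to linear coordinates centred at $z_0$ on the hyperplane $t=t_0$, and normalize as above. At $z_0$, the left side of the $q$th equation is the $q$th derivative at $s=0$ of $\sum h_iv_a\,(\partial I_i/\partial w_a)(z_0)$. So the system \eqref{Eq}, with its coefficients frozen at $z_0$, is \eqref{symb} with $m=n$.

Now differentiate \eqref{Eq} $k-1$ times with respect to the $x_j$, in all possible ways. At $z_0$, the kernel of the matrix that multiplies the derivatives of order $k$ is the space of Lemma \ref{L1} with $j=k$. This space is zero. Hence the matrix has full column rank over $F$, and every $x$-derivative of order $k$ of the $I_i$ is an $F$-linear combination of those of orders $1,\dots,k-1$.

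Collect the latter in a column $\mathbf y=(y_{i,\beta})$, where $y_{i,\beta}=\partial^\beta I_i$ and $1\le|\beta|\le k-1$. Their $t$-derivatives follow from $DI_i=0$. We obtain a system
\begin{equation}\label{big}
\partial_\lambda\mathbf y=A_\lambda\mathbf y\quad(\lambda=t,0,\dots,n-1),\qquad \mathbf c\,\mathbf y=0,
\end{equation}
with coefficients in $F$, where the row $\mathbf c$ expresses \eqref{rel}.

Conversely, let $\mathbf y$ solve \eqref{big}, and let $e_a$ denote the unit multi-indices. The $x$-equations give $\partial_by_{i,e_a}=\partial_ay_{i,e_b}$. Together with the $t$-equations, this says that $\sum_ay_{i,e_a}\theta_a$ is closed. Its primitive $I_i$ is a first integral with $\partial^\beta I_i=y_{i,\beta}$. Thus $\cR$ is isomorphic to the solution space of \eqref{big}.

It remains to impose the compatibility conditions. Start from $\mathbf c$ and the rows of the matrices
\[
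\partial_\kappa A_\lambda-\partial_\lambda A_\kappa+A_\lambda A_\kappa-A_\kappa A_\lambda .
\]
Enlarge their $F$-span by the operations $\mathbf b\mapsto\partial_\lambda\mathbf b+\mathbf bA_\lambda$ until it stops growing. The number of rounds is at most the length of $\mathbf y$. Every row of the final space $\Sigma$ annihilates every solution.

Let the columns of a matrix $H$ be a basis of the kernel of $\Sigma$. For $\mathbf b\in\Sigma$ we have
\[
\mathbf b(A_\lambda H-\partial_\lambda H)=(\partial_\lambda\mathbf b+\mathbf bA_\lambda)H=0 .
\]
Hence $A_\lambda H-\partial_\lambda H=H\Gamma_\lambda$ for matrices $\Gamma_\lambda$ over $F$. The solutions of \eqref{big} are then the vectors $\mathbf y=H\mathbf f$ with
\begin{equation}\label{flat}
\partial_\lambda\mathbf f=\Gamma_\lambda\mathbf f .
\end{equation}
The commutators of the operators $\partial_\lambda-A_\lambda$ annihilate $H$, and $(\partial_\lambda-A_\lambda)H=H(\partial_\lambda-\Gamma_\lambda)$. So the operators $\partial_\lambda-\Gamma_\lambda$ commute, that is, \eqref{flat} is \emph{flat}. By the Frobenius theorem, its solution space has dimension equal to its \emph{rank}, the length of $\mathbf f$. We have proved our main result.

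\begin{theorem}\label{T1}
Let $n,k\ge2$ and $\Wr(l_0,\dots,l_{k-1})\ne0$.
\begin{itemize}
\item[(i)] If $\cR\ne0$ and its elements produce exactly $m$ functionally independent first integrals, then
\[
\dim\cR\le\binom{m+k-1}{m}-k\le\binom{n+k-1}{n}-k .
\]
\item[(ii)] The last value is attained by $x^{(n)}=0$ with $l_i=t^i$.
\item[(iii)] A flat system \eqref{flat} of rank $\dim\cR$, and an $F$-linear map that takes its solutions bijectively onto $\cR$, can be computed algebraically.
\end{itemize}
\end{theorem}

In particular, $\dim\cR$ is found without any integration. If it exceeds $\binom{n+k-2}{n-1}-k$, the solutions of \eqref{flat} lead by quadratures to $n$ independent first integrals.

\section{Methodology to derive the integrability from known DPs}

\subsection{Case 1: Several DPs are known}\label{c1}

Let $l_0=1,l_1,\dots,l_p\in F$ have nonzero Wronskian, where $1\le p\le n-1$. Put
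\[
\cE=\{R:\ l_0R,\dots,l_pR\text{ are all integrating factors}\},\qquad r=\dim\cE .
\]
For $R\in\cE$, the pair $(l_1R,-R)$ solves \eqref{rel} with $k=2$. The closedness of the forms $\omega(l_jR)$, $j\ge2$, imposes further $F$-linear conditions on $\mathbf y$. Adding these to $\mathbf c$ in Section \ref{sys}, we obtain a flat system of rank $r$ for $\cE$.

For $k=2$ the column $\mathbf y$ contains only first derivatives, that is, the coefficients of $\omega(R)$ and $\omega(l_1R)$. Its value at $z_0$ depends only on the restriction of $R$ to the trajectory through $z_0$. Restriction to that trajectory is therefore injective on $\cE$.

Suppose $r\ge1$. The restricted functions have $r$ distinct orders of vanishing at $z_0$. The linear combinations of the $l_j$ have the orders $0,\dots,p$. Their products thus have at least $r+p$ distinct orders, and all are restrictions of integrating factors. By $(*)$ we obtain $r+p$ independent first integrals, and so $r+p\le n$. For $x^{(n)}=0$ and $l_j=t^j$, the space $\cE$ contains $1,t,\dots,t^{n-p-1}$, so equality occurs. If $r=1$, then \eqref{flat} is a scalar system and is solved by one quadrature.

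We now make the solution explicit. Every $R\in\cE$ is annihilated by the operators $l_j^{-1}\circ L\circ l_j$, whose coefficients involve only $\phi$ and the cofactors. It is therefore annihilated by their monic greatest common right divisor in $F[D]$, which the Euclidean algorithm supplies. If this divisor is $1$, then $r=0$. Suppose it is $D-\eta$. Then $DR=\eta R$, and \eqref{S} gives the null forms $S_j$.

To find $R$, we use the equality $\partial_{n-2}\partial I=\partial\,\partial_{n-2}I$, which reads
\[
\partial_{n-2}R+\partial(DR+\phi_{n-1}R)=0 .
\]
Write the same equation for $lR$, with $l=l_1$, and subtract $l$ times the equation for $R$. The second derivatives of $R$ cancel, leaving
\[
Dl\;\partial R+\partial l\;DR+(\partial Dl+\partial_{n-2}l+\phi_{n-1}\partial l)R=0 .
\]
This determines $\partial R$, since $Dl\neq0$. The relations $\partial_jR=\partial(RS_j)$ then give the other derivatives. We arrive at $dR=R\alpha$, where
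\begin{equation}\label{alpha}
\alpha=\eta\,dt+\sum_{j=0}^{n-1}(\partial S_j+\nu S_j)\,\theta_j,\qquad
\nu=-\frac{(\eta+\phi_{n-1})\,\partial l+\partial Dl+\partial_{n-2}l}{Dl}.
\end{equation}
Let $\Omega_j=\omega(l_jR)/(l_jR)$. This form is obtained from \eqref{S} by replacing $\eta$ with $\eta+Dl_j/l_j$. We conclude that $r\le1$, and that $r=1$ if and only if
\begin{equation}\label{test}
d\alpha=0,\qquad d\Omega_j+(\alpha+dl_j/l_j)\wedge\Omega_j=0\quad(0\le j\le p).
\end{equation}
In that case $R=\exp\int\alpha$, and the first integrals are $\int l_jR\,\Omega_j$.

When $p=n-1$, the Euclidean algorithm is not needed. For $0\neq R\in\cE$, the $n$ solutions $l_jR$ of $L$ have Wronskian $R^n\Wr$. Abel's identity gives
\begin{equation}\label{abel}
\eta=-\frac1n\Big(\phi_{n-1}+\frac{D\Wr}{\Wr}\Big).
\end{equation}
We collect these results.

\begin{theorem}\label{T2}
The space $\cE$ is the solution space of a flat system that can be computed algebraically. Its dimension satisfies $r\le n-p$, and this bound is sharp. If $r\ge1$, it produces at least $r+p$ independent first integrals. If $r=1$, these are obtained by quadratures. In particular, when $p=n-1$, equations \eqref{alpha}--\eqref{abel} decide whether $\cE\ne0$ and, if so, give $n$ independent first integrals by quadratures.
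\end{theorem}

The setting of \cite{MS} with two DPs, $R_2=l_1R_1$ and $R_3=l_2R_2$, is the case $n=3$ with the functions $1,l_1,l_1l_2$. There \eqref{abel} gives directly $Q_1=\frac13(D\Wr/\Wr-2\phi_2)$.

\subsection{Case 2: Only one DP of a third-order equation is known}

Let $n=3$, $p=1$ and $Dl=-cl$ with $c\neq0$. In this subsection primes denote $D$. We look for two solutions $(P_1,Q_1)$ and $(P_2,Q_2)$ of the first two equations \eqref{det} with $Q_2-Q_1=c$, as in \cite{MS}. By the third equation, this amounts to finding $R\neq0$ with $LR=L(lR)=0$. Define
\begin{align*}
K&=\tfrac12\big(\phi_2'-\tfrac13\phi_2^2-\phi_1\big),\\
W&=\tfrac16\phi_2''-\tfrac13\phi_2\phi_2'-\tfrac12\phi_1'+\tfrac2{27}\phi_2^3+\tfrac13\phi_1\phi_2+\phi_0,\\
\sigma&=\frac{l''}{l'}=\frac{c'}{c}-c,\qquad \Delta=\sigma'-\tfrac12\sigma^2-K .
\end{align*}
Here $W$ is the W\"unschmann invariant \cite{Chern}, and $\Delta+K$ is the Schwarzian derivative of $l$ along $D$.

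Write $R=\rho y$ with $\rho'=-\phi_2\rho/3$. The function $\rho$ will not appear in the result. The equation $LR=0$ becomes
\begin{equation}\label{nf}
y'''+2Ky'+(K'+W)y=0 .
\end{equation}
If $y$ solves \eqref{nf}, then $ly$ solves it exactly when
\begin{equation}\label{two}
y''+\sigma y'+by=0,\qquad b=\tfrac13(\sigma'+\sigma^2+2K)=\tfrac13\Delta+K+\tfrac12\sigma^2 .
\end{equation}
Differentiating \eqref{two} gives $y'''=(\sigma^2-\sigma'-b)y'+(\sigma b-b')y$. So, given \eqref{two}, equation \eqref{nf} reduces to
\[
4\Delta y'=(3W-\Delta'-2\sigma\Delta)y .
\]
With $y'/y=\xi-\sigma/2$, this equation and \eqref{two} become, respectively,
\begin{equation}\label{xi}
4\Delta\,\xi=3W-\Delta',\qquad \xi'+\xi^2+\tfrac12K-\tfrac16\Delta=0 .
\end{equation}
Finally $\eta=\xi-\sigma/2-\phi_2/3$, and \eqref{det} yields
\begin{equation}\label{PQ}
Q_1=\tfrac12\sigma-\tfrac23\phi_2-\xi,\qquad Q_2=Q_1+c,\qquad P_i=Q_i^2+\phi_2Q_i-\phi_1-Q_i' .
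\end{equation}
Every step is reversible, so we have the following result.

\begin{theorem}\label{T3}
The pairs of null forms with $Q_2-Q_1=c$ that satisfy the determining equations are given by \eqref{PQ}, where $\xi$ solves \eqref{xi}. There are three possibilities.
\begin{itemize}
\item[(a)] If $\Delta\ne0$, then $\xi=(3W-\Delta')/(4\Delta)$. A pair exists if and only if this $\xi$ satisfies the second equation \eqref{xi}, and it is then unique. The function $l$ is a ratio of two integrating factors if and only if, in addition, \eqref{test} holds. Two independent first integrals then follow by quadratures.
\item[(b)] If $\Delta=0$ and $W\ne0$, there is no pair.
\item[(c)] If $\Delta=W=0$, every solution of $\xi'+\xi^2+K/2=0$ gives a pair. The integrating factors in $\cE$ are found from a flat system of rank at most two.
\end{itemize}
\end{theorem}

The conditions cannot be omitted. For $\dddot x=x$, the polynomial $l=x+\dot x+\ddot x$ is a DP with cofactor $1$. Here $K=0$, $W=1$, $\Delta=-1/2$ and $\xi=-3/2$. The second equation \eqref{xi} fails, so this DP is not a ratio of integrating factors.

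\subsection{Case 3: One ratio is known and quadratures fail}

We keep $n=3$ and $p=1$, and we assume $r\ge1$. Suppose that no nonconstant first integral is Liouvillian. In particular, every first integral in $F$ is constant. By Theorems \ref{T2} and \ref{T3}, we must have $r=2$ and $\Delta=W=0$. We shall identify the equation.

When $\Delta=W=0$, equation \eqref{nf} has the solutions $l^j/Dl$ for $j=0,1,2$. So if $u\neq0$ satisfies $Du=-(\sigma+\phi_2/3)u$, then $u,ul,ul^2$ are a basis of solutions of $L$ over the first integrals. By \eqref{lie}, the forms $\psi_j=\omega(ul^j)$ are a coframe on the three-dimensional space of trajectories. The forms $\vartheta_j=\psi_j/u$ have coefficients in $F$.

We first show that $u$ can be chosen in $F$. There is a unique decomposition
\[
d\vartheta_j=\gamma\wedge\vartheta_j+\tfrac12\sum_{a,b}T^j_{ab}\,\vartheta_a\wedge\vartheta_b,\qquad T^j_{ab}=-T^j_{ba},\quad\sum_jT^j_{jb}=0,
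\]
and $\gamma$ and $T$ have coefficients in $F$. The corresponding decomposition of $d\psi_j$ has the coefficients $T^j_{ab}/u$, which are therefore first integrals. If $T=0$, then $d\gamma\wedge\vartheta_j=0$ for all three $j$, so $d\gamma=0$. Then $\exp(-\int\gamma)\,\vartheta_0$ is closed and gives a Liouvillian first integral, contrary to our assumption. Hence some $T^j_{ab}$ is nonzero. It satisfies the same equation as $u$, and we take it as $u$.

The $\psi_j$ now have coefficients in $F$. Their structure functions are first integrals in $F$, hence constants, and they define a three-dimensional Lie algebra $\mathfrak g$. No nonzero constant combination of the $\psi_j$ is closed, since its primitive would be a Liouvillian first integral. Thus $\mathfrak g=[\mathfrak g,\mathfrak g]$, and so $\mathfrak g\cong\mathfrak{sl}_2$.

Let $R_1,R_2$ be a basis of $\cE$, and let $I_a,\tilde I_a$ be the first integrals belonging to $R_a,lR_a$. Both $R_a$ and $lR_a$ solve $L$, so $R_a=u(U_{a0}+U_{a1}l)$ with first integrals $U_{ab}$. The matrix $U$ is invertible, because restriction to a trajectory is injective on $\cE$. Let $J$ be the matrix with rows $(I_a,\tilde I_a)$. Then
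\[
dJ=U\Psi,\qquad\Psi=\begin{pmatrix}\psi_0&\psi_1\\ \psi_1&\psi_2\end{pmatrix}.
\]
The rows of $U$ are $F$-linear in $(R_a,DR_a)$, hence in the solutions of \eqref{flat}. So $\Lambda=U^{-1}dU$ has coefficients in $F$. Its components in the coframe $\psi_j$ are first integrals, hence constants.

The identities $d\Lambda+\Lambda\wedge\Lambda=0$ and $d\Psi+\Lambda\wedge\Psi=0$ say that $\Lambda$ is a representation of $\mathfrak g$ and that the columns of $\Psi$ are 1-cocycles. By Whitehead's lemma, $H^1(\mathfrak{sl}_2,V)=0$ for every finite-dimensional module $V$. Hence $\Psi=\Lambda A$ for a constant matrix $A$, which is invertible because $\det\Psi=\psi_0\psi_2-\psi_1^2\ne0$. Also $\operatorname{tr}\Lambda=0$, so $\det U$ is constant. Choosing the constants of integration and rescaling $R_1$, we obtain $J=UA$ and $\det J=1$.

The map $J$ has rank three, so $l$ and $J\in SL_2$ are local coordinates. Put $g_a=\tilde I_a-lI_a$ and $\tau=g_1/g_2$, and let a subscript $l$ denote $(Dl)^{-1}D$. Along each trajectory $\tau$ is a M\"obius function of $l$, with $\tau_l=-g_2^{-2}$. Therefore $(l,\tau,\tau_l,\tau_{ll})$ are local coordinates, in which the trajectories are the solutions of
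\begin{equation}\label{schw}
2\tau_l\tau_{lll}=3\tau_{ll}^2 .
\end{equation}
The forms $d\tau-\tau_l\,dl$ and $d\tau_l-\tau_{ll}\,dl$ are combinations of the forms $d\tilde I_a-l\,dI_a$, which annihilate both $D$ and $\partial$. They consequently span the same system as $\theta_0,\theta_1$. By B\"acklund's theorem, a local diffeomorphism of the 2-jet space that preserves the contact system is a prolonged contact transformation \cite{Olver}. This proves our last theorem.

\begin{theorem}\label{T4}
Let $l\in F$, with $Dl\ne0$, be a ratio of two integrating factors of a third-order equation. Then the equation has a nonconstant Liouvillian first integral, or else $r=2$ and a local contact transformation takes it to the Schwarzian equation \eqref{schw}, with $l$ as the independent variable.
\end{theorem}

\section{Illustrations of the procedure}

The first example applies the closed formulas. The other two show that the statements about quadratures cannot be improved. In all three, $F$ is the field of rational functions.

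\subsection{Example 1}

Consider the third example of \cite{MS}, together with the first DP used there:
\[
\dddot x=\frac{\dot x\ddot x}{x}+\frac{\ddot x^2}{\dot x},\qquad l=2\dot x-\frac{2x\ddot x}{\dot x}.
\]
In \cite{MS} the first set of PS quantities is assumed to be known. We derive it from $l$. Put $a=\dot x/x$ and $b=\ddot x/\dot x$, so that $a'=ab-a^2$ and $b'=ab$. Then
\[
\phi_2=a+2b,\quad \phi_1=ab-b^2,\quad\phi_0=-a^2b,\quad l'=-2\ddot x,\quad\sigma=a+b,
\]
and
\[
K=\frac{2ab-4a^2-b^2}{6},\qquad\Delta=-\frac{5a^2-4ab+2b^2}{6},\qquad 3W-\Delta'=\frac{(a-b)(5a^2-4ab+2b^2)}{9}.
\]
Hence $\xi=(b-a)/6$, which satisfies the second equation \eqref{xi}. Equation \eqref{PQ} gives $Q_1=-\ddot x/\dot x$ and $P_1=-\ddot x/x$. In \eqref{alpha} we find $\eta=-a-b$, $\nu=0$ and $\alpha=-dx/x-d\dot x/\dot x$. Thus $R=1/(x\dot x)$, and $R$ and $lR$ give the first integrals
\[
I_1=\frac{\ddot x}{x\dot x},\qquad I_2=\frac{2\ddot x}{x}-\frac{\ddot x^2}{\dot x^2},
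\]
in agreement with \cite{MS}.

\subsection{Example 2}

For $n\ge3$ consider
\begin{equation}\label{ex2}
\frac{d^{n-1}}{dt^{n-1}}\big(\dot x-x^2\big)=0 .
\end{equation}
For $n=3$ this is the Chazy equation $\dddot x=2x\ddot x+2\dot x^2$. The functions $1,t,\dots,t^{n-2}$ are integrating factors, so $\cE\ne0$ for $l_j=t^j$ and $p=n-2$. The associated first integrals are equivalent to the $n-1$ coefficients of the polynomial $f(t)=\dot x-x^2$. These coefficients, together with $t$ and $x$, are rational coordinates. We show that no Liouvillian first integral is independent of them.

Suppose there is one. Restrict to a polydisc on which the generators of its Liouvillian tower are holomorphic and the denominators involved do not vanish. Fixing the coefficients of $f$ then gives a nonconstant Liouvillian first integral of the Riccati equation $\dot x=x^2+f(t)$, for every $f$ in an open set of polynomials.

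We can choose $f$ in this set, of degree exactly $n-2$, so that the Riccati equation has no algebraic solution. Indeed, its solutions are $-\dot y/y$ with $y$ entire. An algebraic solution is therefore rational, of the form $A(t)-\sum_{i=1}^N(t-t_i)^{-1}$ with $A$ a polynomial. Substitution shows that $\deg f=2e$, where $e=\deg A\ge1$. The coefficients of $t^e,\dots,t^{2e}$ in $f$ determine $A$ up to sign. The coefficient of $t^{e-1}$ is then determined by $A$ and the integer $N$, so it is enough to avoid countably many values of that coefficient.

Put $\vartheta=dx-(x^2+f)\,dt$. Singer's theorem \cite{Singer} states that, if there is a nonconstant Liouvillian first integral, then $d\vartheta=\beta\wedge\vartheta$ for some closed rational 1-form $\beta$. Necessarily $\beta=2x\,dt+g\vartheta$ with $g$ rational, and $d\beta=0$ reads
\[
g_t+(x^2+f)g_x+2xg=2 .
\]
A pole of $g$ as a function of $x$ would be an algebraic solution of the Riccati equation. So $g$ is a nonzero polynomial in $x$, say of degree $d$ and with leading coefficient $g_d(t)$. The coefficient of $x^{d+1}$ on the left is $(d+2)g_d\ne0$, a contradiction.

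Thus $n-2$ ratios do not suffice for complete integration by quadratures in any order $n\ge3$, while $n-1$ do by Theorem \ref{T2}. In particular, the passage from one DP to three integrals proposed in \cite{MS} cannot in general be carried out with Liouvillian functions.

\subsection{Example 3}

Finally consider
\begin{equation}\label{ex3}
\dddot x=\frac{3\ddot x^2}{2\dot x}-2t\dot x,\qquad l=x .
\end{equation}
With $z=\dot x^{-1/2}$, put
\[
Z=\begin{pmatrix}z&xz\\ Dz&D(xz)\end{pmatrix},\qquad A=\begin{pmatrix}0&1\\ t&0\end{pmatrix}.
\]
Then $\det Z=1$ and $DZ=AZ$. Let $M(t)$ be a fundamental matrix of the Airy system $\dot M=AM$, with $\det M=1$. The entries of $J=M^{-1}Z$ are first integrals. Applying $\partial$ to them shows that $R=y(t)\dot x^{-3/2}$ and $xR$ are integrating factors for every solution of $\ddot y=ty$. Hence $r=2$, and \eqref{flat} is equivalent to the Airy system. We show that \eqref{ex3} has no nonconstant Liouvillian first integral.

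The Galois group of the Airy equation is $SL_2$ \cite{PvS}. So each trajectory $Z=M(t)J_0$ is Zariski dense in $\C\times SL_2$. It follows that every rational first integral is constant, and hence so is every algebraic one. The matrix
\[
J^{-1}dJ=Z^{-1}(dZ-AZ\,dt)
\]
is rational. Its three independent entries $\mu_1,\mu_2,\mu_3$ are a basis of the forms that annihilate $D$. They satisfy $\iota_Dd\mu_i=0$ and the Maurer-Cartan equations of $\mathfrak{sl}_2$, so no nonzero constant combination of them is closed.

By \cite[Theorem 3]{ACPW}, if a rational vector field $D$ has a nonconstant Liouvillian first integral, there are 1-forms $\chi\ne0$ and $\beta$ with algebraic coefficients such that
\[
\chi(D)=0,\qquad d\chi=\beta\wedge\chi,\qquad d\beta=0 .
\]
Write $\chi=\sum g_i\mu_i$. Contraction with $D$ gives $Dg_i=\beta(D)g_i$, so the ratios of the $g_i$ are constant. Dividing $\chi$ by a nonzero $g_i$ and subtracting $dg_i/g_i$ from $\beta$, we may assume that the $g_i$ are constant. Then $\beta(D)=0$. Since $d\beta=0$, the components of $\beta$ in the basis $\mu_i$ are algebraic first integrals, hence constants. This forces $\beta=0$. Then $\chi$ is closed, so $\chi=0$, a contradiction.

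The exception in Theorem \ref{T4} therefore occurs. For \eqref{ex3}, the single function $l=x$ leads to three independent first integrals, although no search restricted to Liouvillian functions can find any.

\section{Conclusion}

We have shown that a linear relation among integrating factors, whose coefficients are known and have nonzero Wronskian, determines them up to finitely many constants. The sharp bound for the number of constants is $\binom{n+k-1}{n}-k$. The linear system that governs them is found by differentiation and linear algebra, so the question whether a DP is a ratio of integrating factors is decided in finitely many steps. For third-order equations, the null forms are explicit functions of one cofactor and its derivatives unless $\Delta=W=0$. A nontrivial ratio always forces a Liouvillian first integral in that order, except possibly for equations contact equivalent to the Schwarzian equation. The procedure starts from given functions $l_i$. It does not find them, and we do not claim that every integrable equation admits such a relation with rational coefficients.

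\begin{thebibliography}{99}

\bibitem{PS} M. J. Prelle and M. F. Singer, Elementary first integrals of differential equations, Trans. Amer. Math. Soc. 279 (1983) 215--229.

\bibitem{Pereira} J. V. Pereira, Vector fields, invariant varieties and linear systems, Ann. Inst. Fourier 51 (2001) 1385--1405.

\bibitem{DDMS} L. G. S. Duarte, S. E. S. Duarte, L. A. C. P. da Mota and J. E. F. Skea, Solving second-order ordinary differential equations by extending the Prelle-Singer method, J. Phys. A 34 (2001) 3015--3024.

\bibitem{CSL} V. K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, Extended Prelle-Singer method and integrability/solvability of a class of nonlinear $n$th order ordinary differential equations, arXiv:nlin/0501045.

\bibitem{AB} S. C. Anco and G. Bluman, Integrating factors and first integrals for ordinary differential equations, European J. Appl. Math. 9 (1998) 245--259.

\bibitem{MRR} C. Muriel, J. L. Romero and A. Ruiz, $\lambda$-Symmetries and integrability by quadratures, arXiv:1605.07814.

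\bibitem{CR} E. S. Cheb-Terrab and A. D. Roche, Integrating factors for second-order ODEs, J. Symbolic Comput. 27 (1999) 501--519.

\bibitem{DM} L. G. S. Duarte and L. A. C. P. da Mota, Singular rational S-functions of second-order ODEs: structure, degree bounds and a Kovacic-type search, arXiv:2611.33518.

\bibitem{Singer} M. F. Singer, Liouvillian first integrals of differential equations, Trans. Amer. Math. Soc. 333 (1992) 673--688.

\bibitem{ACPW} W. Aziz, C. Christopher, C. Pantazi and S. Walcher, Liouvillian integrability of vector fields in higher dimensions, arXiv:2512.15522.

\bibitem{KSS} P. Kumbhakar, C. Sahu and V. R. Srinivasan, Liouvillian first integrals of differential equations: A Galoisian approach, arXiv:2610.08623.

\bibitem{M2} R. Mohanasubha, V. K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, Interplay of symmetries, null forms, Darboux polynomials, integrating factors and Jacobi multipliers in integrable second order differential equations, arXiv:1401.1359.

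\bibitem{M3} R. Mohanasubha, V. K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, Interconnections between various analytic approaches applicable to third-order nonlinear differential equations, arXiv:1502.03910.

\bibitem{Mn} R. Mohanasubha, V. K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, Interplay of symmetries and other integrability quantifiers in finite dimensional integrable nonlinear dynamical systems, arXiv:1605.09627.

\bibitem{PB} R. O. Popovych and A. Bihlo, Inverse problem on conservation laws, arXiv:1705.03547.

\bibitem{MS} R. Mohanasubha and M. Senthilvelan, A study on Darboux polynomials and their significance in determining other integrability quantifiers: A case study in third-order nonlinear ordinary differential equations, arXiv:2210.07537.

\bibitem{Kr} B. Kruglikov, Rational first integrals and relative Killing tensors, arXiv:2412.04151.

\bibitem{CG} S. S. Chern and P. Griffiths, Abel's theorem and webs, Jahresber. Deutsch. Math.-Verein. 80 (1978) 13--110.

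\bibitem{Olver} P. J. Olver, Equivalence, Invariants, and Symmetry, Cambridge University Press, 1995.

\bibitem{Chern} S. S. Chern, The geometry of the differential equation $y'''=F(x,y,y',y'')$, Sci. Rep. Nat. Tsing Hua Univ. 4 (1940) 97--111.

\bibitem{PvS} M. van der Put and M. F. Singer, Galois Theory of Linear Differential Equations, Springer, 2003.

\end{thebibliography}

\end{document}
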